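\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Real mutually unbiased bases and linked systems of\\ symmetric designs from signed nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Signed nets are introduced as a common generalization of nets and real mutually unbiased bases, and examples are obtained from Kerdock sets over fields of even order.
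They yield more than $d^{1/3}/4$ mutually unbiased bases of $\R^d$ for a sequence of dimensions $d$, none a power of two, in which the ratio of consecutive terms tends to one.
The best previous order of growth outside the powers of two was $d^{1/4}$, which comes from Latin squares.
The same improvement follows for linked systems of symmetric designs with Menon parameters and for the related association schemes.
\end{abstract}

\section{Introduction}

Two orthonormal bases of $\R^d$ are \emph{unbiased} if every inner product between a vector of one and a vector of the other is $\pm1/\sqrt d$.
Let $M(d)$ be the largest number of mutually unbiased bases of $\R^d$.
Such bases are a main source of examples for the linked systems of symmetric designs of Cameron \cite{Cam}, and for the linked systems of symmetric group divisible designs of Kharaghani and Suda \cite{KS1,KS2}.
In all of these settings, the basic question is how many objects can be linked.

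We write $I_n$ and $J_n$ for the identity and all-ones matrices of order $n$, often without the subscript, and $N(n)$ for the largest number of mutually orthogonal Latin squares (MOLS) of order $n$.

One has $M(d)\leq d/2+1$ \cite{DGS}, and Kerdock codes give equality when $d\geq4$ is a power of $4$ \cite{CS,CCKS}.
On the other hand, $M(d)\leq 3$ unless $d=n^2$ with $n$ divisible by $4$ \cite{BSTW}.
In the remaining dimensions, the standard lower bound is that of Wocjan and Beth \cite{WB}:
\begin{align}\label{eq:wb}
M(n^2)\geq N(n)+2\quad\text{if there is a Hadamard matrix of order }n.
\end{align}
Latin squares also underlie the unbiased Hadamard matrices of \cite{HKO,KSS}, the linked systems of type II in \cite[Section~7]{KS2}, and the linked systems of Kodalen \cite{Ko}.
MacNeish's product gives $N(n)$ of order $\sqrt n$ when $n$ is a product of two prime powers of similar size.
To our knowledge, no faster growth is known for any infinite set of orders that are not prime powers.
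Thus, outside the powers of two, \eqref{eq:wb} has so far produced on the order of $d^{1/4}$ bases.
Boykin, Sitharam, Tarifi and Wocjan \cite{BSTW} asked in 2005 for examples exceeding \eqref{eq:wb}; see \cite[Section~9.1]{MW} for a recent survey.
The new constructions in \cite{CT} concern complex bases.

The aim of this paper is to raise the exponent from $1/4$ to $1/3$.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $r\geq2$ be a power of two, and let $t\geq1$ and $m\geq2$ be integers.
If there is a Hadamard matrix of order $rm$, then
\begin{align*}
M(m^2r^{2t})\geq\min\{N(m)+2,\ r^{2t-1}+1\}.
\end{align*}
\end{theorem}

MacNeish's product and \eqref{eq:wb} give the same statement with $r^t$ in place of $r^{2t-1}$.
Taking $r=4$ and using known Hadamard matrices, we obtain an unconditional consequence.

\begin{theorem}\label{thm:growth}
\begin{enumerate}
\item There are integers $d_1<d_2<\cdots$, none a power of two, such that $d_{j+1}/d_j\to1$ and $M(d_j)\geq\frac14d_j^{1/3}+1$ for all $j$.
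\item For every odd prime $p$, the inequality $M(d)\geq\frac14d^{1/3}+1$ holds for infinitely many $d$ of the form $2^ap^c$ with $a,c\geq1$.
\item As $d$ ranges over the integers that are not powers of two, $\limsup M(d)/d^{1/3}\geq4^{-1/3}$.
\end{enumerate}
\end{theorem}

A Kerdock code cannot be combined with an odd factor by the usual tensor product of unbiased bases, because a real space of odd dimension greater than one has no unbiased pair.
We take the tensor product at an earlier stage, before any Hadamard matrix is inserted.
The objects that occur at this stage will be called \emph{signed nets}.
An ordinary net on $D$ points has at most $\sqrt D+1$ parallel classes.
In contrast, a Kerdock set over $GF(r)$ gives a signed net in dimension $D=r^{2t}$ with $D/r+1$ classes and lines of size $r$.
Binary Kerdock sets do not suffice for odd $m$, since there is then no Hadamard matrix of order $2m$.

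The last step of the construction is the one used by Wocjan and Beth, and the product of signed nets is modelled on that of MacNeish.
Kerdock sets over $GF(r)$ are classical \cite{Ke,Dye,Ka}.
The new points are that they carry a structure resembling a net, and that this structure can be multiplied by a net of any order.
Our bounds are smaller than $\sqrt d+1$ when $m$ is odd. So they improve on what \eqref{eq:wb} is known to give, but they do not prove that $M(n^2)$ exceeds the unknown true value of $N(n)+2$.

The paper is arranged as follows.
Section~\ref{sec:pre} collects facts on Hadamard matrices, nets and Kerdock sets.
In Section~\ref{sec:sn} we define signed nets, establish their basic properties, and show that in odd dimension they have no more classes than ordinary nets can have.
Section~\ref{sec:ker} contains the signed nets coming from Kerdock sets.
In Section~\ref{sec:mub} we prove the two theorems above, and show that the exponent $1/3$ is best possible for constructions that inflate the points of a net.
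Section~\ref{sec:ls} gives the resulting linked systems and association schemes.

\section{Preliminaries}\label{sec:pre}

\subsection{Hadamard matrices}
A \emph{weighing matrix} of weight $w$ is a square $(0,1,-1)$-matrix $W$ with $WW^\top=wI$.
It is a \emph{Hadamard matrix} if $w$ equals its order.
Hadamard matrices $H_1,H_2$ of order $d$ are \emph{unbiased} if $d^{-1/2}H_1H_2^\top$ is again a Hadamard matrix.
By taking one basis as the coordinate basis, one sees that $f+1$ mutually unbiased bases of $\R^d$ are equivalent to $f$ mutually unbiased Hadamard matrices of order $d$.

We need one existence result, due to Xia and Liu \cite{XL}; see also \cite{XXS}.

\begin{proposition}\label{prop:xl}
For every prime power $q\equiv1\pmod4$, there is a Hadamard matrix of order $4q^2$.
\end{proposition}

\subsection{Nets and Latin squares}
Let $m,f\geq2$.
A \emph{net of order $m$ with $f$ classes} is a set $P$ of $m^2$ points with $f$ partitions $\Pi_1,\ldots,\Pi_f$ of $P$ into $m$-subsets, called \emph{lines}, such that two lines from different partitions have exactly one common point.
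Such a net exists if and only if $f\leq N(m)+2$.
Moreover $N(m)\leq m-1$, with equality when $m$ is a prime power.
MacNeish's product gives $N(m_1m_2)\geq\min\{N(m_1),N(m_2)\}$.
See \cite{HBCD} for these facts.

\subsection{Kerdock sets}\label{sec:ks}
Let $r\geq2$ be a power of two and let $t\geq1$.
Put $F=GF(r)$ and $K=GF(r^{2t-1})$, and let $T\colon K\to F$ be the trace.
Since $2t-1$ is odd, $T(\xi)=\xi$ for $\xi\in F$.
Define $\psi(\xi)=(-1)^{\mathrm{Tr}(\xi)}$ for $\xi\in F$, where $\mathrm{Tr}$ is the trace from $F$ to $GF(2)$.
Then
\begin{align}\label{eq:psi}
\psi(\alpha\xi^2)=\psi(\sqrt\alpha\,\xi)\qquad(\alpha,\xi\in F).
\end{align}

Let $U=K\times F$, a vector space of dimension $2t$ over $F$.
The \emph{polar form} of a quadratic form $Q$ on $U$ is the bilinear form $B(u,u')=Q(u+u')+Q(u)+Q(u')$.
It satisfies $B(u,u)=0$.
For $a\in K$, define the quadratic form
\begin{align*}
Q_a(x,z)=\sum_{j=1}^{t-1}T\bigl((ax)^{1+r^j}\bigr)+zT(ax)\qquad((x,z)\in U).
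\end{align*}
The next lemma says that these forms are a Kerdock set.
It is well known \cite{Ke,Dye,Ka}, and we include its short proof.

\begin{lemma}\label{lem:ker}
For distinct $a,a'\in K$, the polar form of $Q_a+Q_{a'}$ is nondegenerate.
\end{lemma}
\begin{proof}
For $X,Y\in K$ we have $T(X^{r^j}Y)=T(XY^{r^{2t-1-j}})$, and hence
\begin{align*}
\sum_{j=1}^{t-1}T(XY^{r^j}+X^{r^j}Y)=\sum_{j=1}^{2t-2}T(XY^{r^j})=T(XY)+T(X)T(Y).
\end{align*}
Therefore the polar form of $Q_a$ is
\begin{align*}
B_a\bigl((x,z),(x',z')\bigr)=T(a^2xx')+T(ax)T(ax')+zT(ax')+z'T(ax).
\end{align*}
Let $(x,z)$ be in the radical of $B_a+B_{a'}$.
Pairing it with $(0,1)$ shows that $T(ax)=T(a'x)$; call this element $\gamma$.
Pairing it with all $(x',0)$ then gives
\begin{align*}
(a+a')^2x+(\gamma+z)(a+a')=0,
\end{align*}
that is, $(a+a')x=\gamma+z$.
Applying $T$ yields $0=\gamma+z$.
Thus $x=0$, so $\gamma=0$ and $z=0$.
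\end{proof}

\section{Signed nets}\label{sec:sn}

Let $f\geq2$ and $b,r\geq1$ be integers; in this section $r$ need not be a power of two.
A \emph{signed net with parameters $(f,b,r)$} is a family of orthonormal bases $\cE_1,\ldots,\cE_f$ of $\R^{br}$, called \emph{classes}, each partitioned into $b$ sets of size $r$, called \emph{lines}, such that for any two lines $L,L'$ in different classes
\begin{enumerate}
\item there is exactly one pair $(e,e')\in L\times L'$ with $\ip{e}{e'}\neq0$, and
\item for this pair, $\ip{e}{e'}=\pm\sqrt{r/b}$.
\end{enumerate}

\begin{example}\label{ex:net}
Given a net of order $m$ with $f$ classes, let every $\cE_i$ be the coordinate basis of $\R^P$, partitioned according to $\Pi_i$.
This is a signed net with parameters $(f,m,m)$.
At the other extreme, a signed net with parameters $(f,d,1)$ is a set of $f$ mutually unbiased bases of $\R^d$.
\end{example}

We call $w=b/r$ the \emph{weight}.
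Let $O_i$ be the orthogonal matrix whose columns are the vectors of $\cE_i$, listed line by line, and put $W_{i,j}=\sqrt w\,O_i^\top O_j$.

\begin{lemma}\label{lem:w}
The weight $w$ is an integer.
For $i\neq j$, the matrix $W_{i,j}$ is a weighing matrix of weight $w$ with exactly one nonzero entry in each $r\times r$ block.
If $f\geq3$, then $w$ is a square.
\end{lemma}
\begin{proof}
By definition, each block of $W_{i,j}$ has one nonzero entry, and this entry is $\pm1$.
Since $W_{i,j}W_{i,j}^\top=wI$, the first two assertions follow.
The third follows from $W_{1,2}W_{2,3}=\sqrt w\,W_{1,3}$.
\end{proof}

Signed nets are therefore mutually unbiased weighing matrices, in the sense of \cite{BKR}, with an additional block structure.
This structure is preserved by products.

\begin{proposition}\label{prop:prod}
If there are signed nets with parameters $(f,b_1,r_1)$ and $(f,b_2,r_2)$, then there is a signed net with parameters $(f,b_1b_2,r_1r_2)$.
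\end{proposition}
\begin{proof}
Take as the $i$-th class the tensor product of the $i$-th classes of the two signed nets.
Its lines are the sets $L_1\otimes L_2=\{e_1\otimes e_2\mid e_1\in L_1,\ e_2\in L_2\}$, where $L_1$ and $L_2$ are lines of these two classes.
Let $L_1\otimes L_2$ and $L_1'\otimes L_2'$ lie in different classes.
We have
\begin{align*}
\ip{e_1\otimes e_2}{e_1'\otimes e_2'}=\ip{e_1}{e_1'}\ip{e_2}{e_2'}.
\end{align*}
The first factor is nonzero for exactly one pair in $L_1\times L_1'$, and the second for exactly one pair in $L_2\times L_2'$.
Hence exactly one product is nonzero, and it equals $\pm\sqrt{r_1r_2/(b_1b_2)}$.
\end{proof}

The following extends the construction of \cite{WB} from nets to signed nets.

\begin{proposition}\label{prop:had}
If there are a signed net with parameters $(f,b,r)$ and a Hadamard matrix of order $r$, then $M(br)\geq f$.
\end{proposition}
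\begin{proof}
Let $H=(h_{\alpha\beta})$ be the Hadamard matrix.
Replace each line $L=\{e_1,\ldots,e_r\}$ by the vectors
\begin{align*}
x_\beta=\frac1{\sqrt r}\sum_{\alpha=1}^rh_{\alpha\beta}e_\alpha\qquad(1\leq\beta\leq r).
\end{align*}
They form an orthonormal basis of the span of $L$, so each class becomes a new orthonormal basis of $\R^{br}$.
Let $L'=\{e_1',\ldots,e_r'\}$ be a line of another class, with new vectors $x_1',\ldots,x_r'$.
If $(e_\alpha,e'_{\alpha'})$ is the unique non-orthogonal pair in $L\times L'$, then for all $\beta,\beta'$
\begin{align*}
\ip{x_\beta}{x'_{\beta'}}=\frac1r\,h_{\alpha\beta}h_{\alpha'\beta'}\ip{e_\alpha}{e'_{\alpha'}}=\pm\frac1{\sqrt{br}}.
\end{align*}
Thus the new bases are mutually unbiased.
\end{proof}

Next we show that the classical bound for nets remains valid for signed nets of odd dimension.

\begin{proposition}\label{prop:odd}
Suppose that there is a signed net with parameters $(f,b,r)$, where $f\geq3$ and $b>1$ is odd.
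Then $f(b-1)\leq br-1$.
In particular, $f\leq r+1\leq\sqrt{br}+1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:w}, both $r$ and $\sqrt w$ are odd integers.
The block matrix $G=(W_{i,j})_{i,j=1}^f$ is integral, and it has rank $br$ because it is a multiple of the Gram matrix of all the vectors.
Let $C$ be the matrix of order $fb$ obtained by replacing each $r\times r$ block of $G$ by the sum of its entries.
Then $C$ has rank at most $br$ over $\mathbb{Q}$, and hence also over $GF(2)$.
Modulo $2$, its diagonal $b\times b$ blocks are $I_b$ and its other blocks are $J_b$.

Let $Z$ consist of the vectors $z=(z_1,\ldots,z_f)$, with $z_i\in GF(2)^b$, such that $z_2,\ldots,z_f$ have even weight.
For $z,z'\in Z$ and $i\neq j$ we have $z_i^\top J_bz_j'=0$, so
\begin{align*}
z^\top Cz'=\sum_{i=1}^fz_i^\top z_i'.
\end{align*}
As $b$ is odd, the standard form is nondegenerate on the even weight subspace of $GF(2)^b$.
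So $C$ is nondegenerate on $Z$, and $f(b-1)+1=\dim Z\leq br$.
Finally, $r\leq b$ gives $f\leq r+(r-1)/(b-1)\leq r+1\leq\sqrt{br}+1$.
\end{proof}

\section{Construction of signed nets}\label{sec:ker}

We return to the notation of Section~\ref{sec:ks}.
The space $U$ is the union of the $r$ parallel hyperplanes $U_z=K\times\{z\}$, $z\in F$.
The key fact is that a quadratic character sum over $U$ is concentrated on just one of them.
For $r=2$, this is an instance of the known fact that the restrictions of a bent function to two complementary hyperplanes have disjoint spectra; see \cite{CC}.

\begin{lemma}\label{lem:key}
Let $Q$ be a quadratic form on $U$ with nondegenerate polar form, and let $\ell\colon U\to F$ be linear.
For $z\in F$, put
\begin{align*}
S_z=\sum_{u\in U_z}\psi\bigl(Q(u)+\ell(u)\bigr).
\end{align*}
Then there is $z_0\in F$ such that $S_{z_0}=\pm r^t$ and $S_z=0$ for all $z\neq z_0$.
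\end{lemma}
\begin{proof}
Let $B$ be the polar form of $Q$.
By nondegeneracy, there is $\rho\in U$ such that $B(\rho,(x,z))=z$ for all $(x,z)\in U$.
Since $B(\rho,\rho)=0$, we have $\rho\in U_0$.
Hence, for $\xi\in F$, translation by $\xi\rho$ maps each $U_z$ onto itself.
For $u\in U_z$,
\begin{align*}
Q(u+\xi\rho)+\ell(u+\xi\rho)=Q(u)+\ell(u)+\xi\bigl(z+\ell(\rho)\bigr)+\xi^2Q(\rho).
\end{align*}
Put $z_0=\ell(\rho)+\sqrt{Q(\rho)}$.
By \eqref{eq:psi} we obtain $S_z=\psi(\xi(z+z_0))S_z$ for all $\xi\in F$.
Thus $S_z=0$ whenever $z\neq z_0$.

It follows that $S_{z_0}$ equals the sum over the whole of $U$.
Squaring this sum and using the nondegeneracy of $B$, we find
\begin{align*}
S_{z_0}^2=\sum_{h\in U}\psi\bigl(Q(h)+\ell(h)\bigr)\sum_{u\in U}\psi\bigl(B(u,h)\bigr)=|U|=r^{2t},
\end{align*}
which completes the proof.
\end{proof}

\begin{theorem}\label{thm:sn}
For every power of two $r\geq2$ and every $t\geq1$, there is a signed net with parameters $(r^{2t-1}+1,\ r^{2t-1},\ r)$.
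\end{theorem}
\begin{proof}
Put $b=|K|=r^{2t-1}$.
We work in the space $\R^U$, which has dimension $br$, and index the classes by $K\cup\{\infty\}$.

For $a,c\in K$ and $z\in F$, let $e_{a,c,z}$ be the function that vanishes outside $U_z$ and satisfies
\begin{align*}
e_{a,c,z}(x,z)=\frac1{\sqrt b}\,\psi\bigl(Q_a(x,z)+T(cx)\bigr)\qquad(x\in K).
\end{align*}
For fixed $a$ and $z$, these $b$ functions form an orthonormal basis of $\R^{U_z}$, by the orthogonality of the additive characters of $K$.
So $\cE_a=\{e_{a,c,z}\mid c\in K,\ z\in F\}$ is an orthonormal basis of $\R^U$.
Its lines are defined to be
\begin{align*}
L_{a,c}=\{e_{a,c,z}\mid z\in F\}\qquad(c\in K).
\end{align*}

Consider $L_{a,c}$ and $L_{a',c'}$ with $a\neq a'$.
If $z\neq z'$, then $e_{a,c,z}$ and $e_{a',c',z'}$ have disjoint supports.
If $z=z'$, then their inner product is $S_z/b$, where $S_z$ is formed with $Q=Q_a+Q_{a'}$ and $\ell(x,z)=T((c+c')x)$.
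By Lemmas~\ref{lem:ker} and \ref{lem:key}, exactly one of these inner products is nonzero, and it equals $\pm r^t/b=\pm\sqrt{r/b}$.

It remains to define the class $\cE_\infty$.
Let $K_0$ be the kernel of $T$, so that $K=K_0\oplus F$.
The $b$ sets $\{(y+\xi,z)\mid\xi\in F\}$, with $y\in K_0$ and $z\in F$, partition $U$.
For $\gamma\in F$, let $g_{y,z,\gamma}$ vanish outside the set indexed by $(y,z)$ and satisfy
\begin{align*}
g_{y,z,\gamma}(y+\xi,z)=\frac1{\sqrt r}\,\psi(\gamma\xi)\qquad(\xi\in F).
\end{align*}
These functions form an orthonormal basis $\cE_\infty$ of $\R^U$.
Its lines are defined to be the $b$ sets $L^\infty_{y,z}=\{g_{y,z,\gamma}\mid\gamma\in F\}$.

Consider $L_{a,c}$ and $L^\infty_{y,z}$.
Every $e_{a,c,z'}$ with $z'\neq z$ is orthogonal to $L^\infty_{y,z}$.
Since $Q_a$ is a quadratic form over $F$, there are $\alpha_0,\alpha_1,\alpha_2\in F$ such that
\begin{align*}
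Q_a(y+\xi,z)+T(c(y+\xi))=\alpha_0+\alpha_1\xi+\alpha_2\xi^2\qquad(\xi\in F).
\end{align*}
Hence, by \eqref{eq:psi},
\begin{align*}
\ip{e_{a,c,z}}{g_{y,z,\gamma}}=\frac{\psi(\alpha_0)}{\sqrt{br}}\sum_{\xi\in F}\psi\bigl((\alpha_1+\sqrt{\alpha_2}+\gamma)\xi\bigr).
\end{align*}
This is $\pm\sqrt{r/b}$ for $\gamma=\alpha_1+\sqrt{\alpha_2}$, and it is zero for every other $\gamma$.
\end{proof}

\begin{remark}
The weight of this signed net is $r^{2t-2}$.
For $t=1$ it has the parameters of an affine plane of order $r$.
For $r=2$, Proposition~\ref{prop:had} turns it into a complete set of $d/2+1$ mutually unbiased bases of $\R^d$, $d=4^t$.
The case $r=4$ with $t$ large is the one that gives Theorem~\ref{thm:growth}.
\end{remark}

\section{Construction of mutually unbiased bases}\label{sec:mub}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=\min\{N(m)+2,\ r^{2t-1}+1\}$.
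By Example~\ref{ex:net}, there is a signed net with parameters $(f,m,m)$.
Keeping $f$ of the classes in Theorem~\ref{thm:sn}, we get one with parameters $(f,r^{2t-1},r)$.
By Proposition~\ref{prop:prod}, their product has parameters $(f,mr^{2t-1},mr)$.
Proposition~\ref{prop:had}, applied with the Hadamard matrix of order $rm$, gives $f$ mutually unbiased bases in dimension $m^2r^{2t}$.
\end{proof}

\begin{corollary}\label{cor:four}
Let $m$ be a prime power such that there is a Hadamard matrix of order $4m$.
Let $t\geq1$ and $d=16^tm^2$.
Then $M(d)\geq\min\{m,4^{2t-1}\}+1$.
If moreover $m\leq16^t\leq64m$, then $M(d)\geq\frac14d^{1/3}+1$.
\end{corollary}
\begin{proof}
The first assertion is Theorem~\ref{thm:main} with $r=4$ and $N(m)=m-1$.
Under the additional assumption, $d\leq64m^3$ and $d\leq16^{3t}$.
So $\frac14d^{1/3}$ is at most $m$ and at most $4^{2t-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
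In each part we take $m=q^2$ for a prime power $q\equiv1\pmod4$.
Corollary~\ref{cor:four} then applies by Proposition~\ref{prop:xl}.

(i) Consider the numbers $n=4^tq^2$, where $t\geq1$ and $q\equiv1\pmod4$ is a prime with $4^t/8\leq q\leq4^t$.
Then $q^2\leq16^t\leq64q^2$, so $d=n^2$ satisfies the required inequality.
As a real variable $y$ runs through $[4^t/8,4^t]$, the number $4^ty^2$ runs through $[64^{t-1},64^t]$, and these intervals cover $[1,\infty)$.
By the prime number theorem for arithmetic progressions, for each $\varepsilon>0$ and all large $y$ there is a prime congruent to $1$ modulo $4$ in $[y,(1+\varepsilon)y]$.
Hence the ratio of consecutive numbers $n$ tends to one, and so does the ratio of their squares.

(ii) Take $q=p^{2j}$ for $j=1,2,\ldots$, and let $t$ be the least integer with $16^t\geq q^2$.

(iii) For large $t$, let $q$ be the largest prime congruent to $1$ modulo $4$ below $2^{2t-1}$.
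Then $m=q^2<4^{2t-1}$, and $m/4^{2t-1}\to1$ as $t\to\infty$.
Therefore $d=16^tm^2=(4+o(1))m^3$, while $M(d)\geq m+1$.
\end{proof}

\begin{example}
We write the bases out in the case where $m$ is a prime power.
Choose $A\subseteq K$ and an injection $\mu\colon A\to GF(m)$.
Let $H$ be a Hadamard matrix of order $rm$ with rows indexed by $F\times GF(m)$.
The basis belonging to $a\in A$ consists of the following functions on $K\times F\times GF(m)^2$, one for each $c\in K$, each $\kappa\in GF(m)$ and each column $h$ of $H$:
\begin{align*}
(x,z,\eta_1,\eta_2)\longmapsto
\begin{cases}
r^{-t}m^{-1/2}\,h(z,\eta_1)\,\psi\bigl(Q_a(x,z)+T(cx)\bigr)&\text{if }\eta_2=\mu(a)\eta_1+\kappa,\\
0&\text{otherwise.}
\end{cases}
\end{align*}
One further basis comes from $\cE_\infty$ and the lines on which $\eta_1$ is constant.
\end{example}

\subsection{An upper bound for inflations of a net}
Let $(P;\Pi_1,\ldots,\Pi_f)$ be a net of order $m$, and regard $\R^{m^2s}$ as the space of maps from $P$ to $\R^s$.
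We say that orthonormal bases $\cB_1,\ldots,\cB_f$ of this space are an \emph{$s$-fold inflation} of the net if every vector of $\cB_i$ vanishes outside some line of $\Pi_i$.
The bases of Wocjan and Beth are the case $s=1$, and those in Theorem~\ref{thm:main} have $s=r^{2t}$.

\begin{proposition}\label{prop:inf}
Let $s\geq2$ and $d=m^2s$.
If $f$ mutually unbiased bases of $\R^d$ are an $s$-fold inflation of a net of order $m$, then
\begin{align*}
f\leq\min\{m,s/2\}+1\leq(d/2)^{1/3}+1.
\end{align*}
\end{proposition}
\begin{proof}
The net has at most $m+1$ classes.
To prove $f\leq s/2+1$, we apply the usual dimension count for unbiased bases \cite{BSTW} at a single point $p\in P$.

Let $X_i$ be the set of vectors of $\cB_i$ supported on the line of $\Pi_i$ through $p$.
The maps supported on any one line form a space of dimension $ms$, and the $m$ lines of $\Pi_i$ together carry all $m^2s$ vectors of $\cB_i$.
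So $X_i$ is an orthonormal basis of such a space.
Consequently
\begin{align}\label{eq:frame}
|X_i|=ms,\qquad\sum_{x\in X_i}x(p)x(p)^\top=I_s.
\end{align}
For $x\in X_i$ and $y\in X_j$ with $i\neq j$, the two lines meet only in $p$, so $\ip{x(p)}{y(p)}^2=1/d$.
Summing over $y\in X_j$ and using \eqref{eq:frame} gives $\ip{x(p)}{x(p)}=1/m$.

Thus the symmetric matrices $R_x=m\,x(p)x(p)^\top-\frac1sI_s$ have trace zero, and for $x,y$ as above the trace of $R_xR_y$ is $m^2/d-1/s=0$.
By \eqref{eq:frame}, the vectors $x(p)$ with $x\in X_i$ span $\R^s$.
Hence the matrices $x(p)x(p)^\top$ span a space of dimension at least $s$, and the matrices $R_x$ with $x\in X_i$ span a space of dimension at least $s-1$.
These $f$ spaces are mutually orthogonal subspaces of the symmetric matrices of trace zero.
Therefore
\begin{align*}
f(s-1)\leq\frac{s(s+1)}2-1=\frac{(s-1)(s+2)}2,
\end{align*}
and $f\leq s/2+1$.
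Finally, $\min\{m,s/2\}^3\leq m^2s/2=d/2$.
\end{proof}

So, among inflations with $s\geq2$, the bases in Theorem~\ref{thm:growth}(iii) are asymptotically within a factor $2^{1/3}$ of the optimum.

\section{Linked systems of symmetric designs and association schemes}\label{sec:ls}

Let $f\geq3$.
A \emph{linked system of symmetric $2$-$(v,k,\lambda)$ designs with $f$ fibers} is a family of incidence matrices $A_{i,j}=A_{j,i}^\top$ of such designs ($i,j\in\{1,\ldots,f\}$, $i\neq j$) for which there are constants $\sigma,\tau$ with
\begin{align*}
A_{i,j}A_{j,l}=\sigma A_{i,l}+\tau(J-A_{i,l})
\end{align*}
whenever $i,j,l$ are distinct.
The passage from unbiased bases to linked systems is known \cite{CS,Ko}; we repeat it in the proof below in order to record the parameters.

\begin{theorem}\label{thm:ls}
Let $r,t,m$ be as in Theorem~\ref{thm:main}, and assume that there is a Hadamard matrix of order $rm$.
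Put $u=mr^t/2$ and $f=\min\{N(m)+1,r^{2t-1}\}$.
If $f\geq3$, then there is a linked system of symmetric $2$-$(4u^2,2u^2-u,u^2-u)$ designs with $f$ fibers and
\begin{align*}
\sigma=u^2-\frac{3u}2,\qquad\tau=u^2-\frac u2.
\end{align*}
\end{theorem}
\begin{proof}
Let $\cB_0,\ldots,\cB_f$ be the mutually unbiased bases of $\R^{4u^2}$ given by Theorem~\ref{thm:main}, and fix $x_0\in\cB_0$.
After changing signs, we may assume that $\ip{x}{x_0}=1/(2u)$ for all $x$ in $\cB_1,\ldots,\cB_f$.
Let $O_i$ be the matrix whose columns are the vectors of $\cB_i$, and let $\mathbf{1}$ be the all-ones vector.
Then $2u\,O_i^\top x_0=\mathbf{1}$ and $O_i\mathbf{1}=2u\,x_0$ for $i\geq1$.
So for distinct $i,j\geq1$, the Hadamard matrix $H_{i,j}=2u\,O_i^\top O_j$ has all row and column sums equal to $2u$.

Put $A_{i,j}=\frac12(J-H_{i,j})$.
This is a $(0,1)$-matrix with row sums $2u^2-u$, and $A_{j,i}=A_{i,j}^\top$.
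For $i\neq j$ and $j\neq l$,
\begin{align*}
A_{i,j}A_{j,l}=(u^2-u)J+\tfrac14H_{i,j}H_{j,l}.
\end{align*}
If $l=i$, the last term is $u^2I$, so $A_{i,j}$ is a symmetric design with the stated parameters.
If $l\neq i$, the last term is $\frac u2H_{i,l}=\frac u2J-uA_{i,l}$, which gives $\sigma$ and $\tau$.
\end{proof}

A linked system with $f$ fibers of size $v$ gives a $Q$-antipodal $Q$-polynomial association scheme with three classes on $fv$ vertices \cite{Dam,Ko}.
A set of $f$ mutually unbiased bases of $\R^d$ gives a $Q$-polynomial scheme with four classes on $2fd$ vertices that is both $Q$-bipartite and $Q$-antipodal \cite{LMO}.
Both schemes have $f$ fibers.
The proof of Theorem~\ref{thm:growth} and Theorem~\ref{thm:ls} therefore yield the following.

\begin{corollary}
For every term $v=4u^2$ of the sequence constructed for Theorem~\ref{thm:growth}{\rm(i)}, there is an integer $f\geq\frac14v^{1/3}$ for which there exist
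\begin{enumerate}
\item $f$ mutually unbiased Hadamard matrices of order $v$,
\item a linked system of symmetric $2$-$(4u^2,2u^2-u,u^2-u)$ designs with $f$ fibers, and
\item $Q$-antipodal association schemes with three classes and $f$ fibers of size $v$, and with four classes and $f+1$ fibers of size $2v$.
\end{enumerate}
\end{corollary}

Table~\ref{tab} lists some instances of Corollary~\ref{cor:four}.
The Hadamard matrices needed in the first seven rows have order less than $668$ and are recorded in \cite{HBCD}; the others come from Proposition~\ref{prop:xl}.
The comparison column uses MacNeish's bound only, and better bounds on $N(n)$ may be known for individual orders.

We do not claim that the designs in Theorem~\ref{thm:ls} have the zero diagonal blocks required of a linked system of type II in \cite{KS2}.
We end with two questions.

\begin{problem}
Are there $c>0$ and infinitely many $n$, not powers of two, for which there exist at least $cn^{2/3}$ mutually unbiased Bush-type Hadamard matrices of order $n^2$?
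\end{problem}

\begin{problem}
Is $M(n^2)>n+1$ for some $n$ that is not a power of two?
By Proposition~\ref{prop:inf} and the bound for nets, such bases cannot be an inflation of a net.
\end{problem}

\begin{table}[H]
\caption{Lower bounds on $M(n^2)$ for $n=4^tm$}
\label{tab}
\begin{center}
\begin{tabular}{r|r|c|c|c}
\hline
$n$ & $m$ & $t$ & \eqref{eq:wb} with MacNeish's bound & Corollary~\ref{cor:four}\\
\hline
304 & 19 & 2 & 17 & 20\\
400 & 25 & 2 & 17 & 26\\
496 & 31 & 2 & 17 & 32\\
784 & 49 & 2 & 17 & 50\\
976 & 61 & 2 & 17 & 62\\
1072 & 67 & 2 & 17 & 65\\
10432 & 163 & 3 & 65 & 164\\
40000 & 625 & 3 & 65 & 626\\
53824 & 841 & 3 & 65 & 842\\
4000000 & 15625 & 4 & 257 & 15626\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{thebibliography}{99}

\bibitem{BKR} D. Best, H. Kharaghani and H. Ramp, Mutually unbiased weighing matrices, \emph{Des. Codes Cryptogr.} 76 (2015), 237--256.

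\bibitem{BSTW} P. O. Boykin, M. Sitharam, M. Tarifi and P. Wocjan, Real mutually unbiased bases, arXiv:quant-ph/0502024.

\bibitem{CCKS} A. R. Calderbank, P. J. Cameron, W. M. Kantor and J. J. Seidel, $\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets, \emph{Proc. London Math. Soc.} 75 (1997), 436--480.

\bibitem{Cam} P. J. Cameron, On groups with several doubly-transitive permutation representations, \emph{Math. Z.} 128 (1972), 1--14.

\bibitem{CS} P. J. Cameron and J. J. Seidel, Quadratic forms over $GF(2)$, \emph{Indag. Math.} 35 (1973), 1--8.

\bibitem{CC} A. Canteaut and P. Charpin, Decomposing bent functions, \emph{IEEE Trans. Inform. Theory} 49 (2003), 2004--2019.

\bibitem{CT} M. C\'ardenes Wuttig and J. Tindall, More mutually unbiased bases, arXiv:2609.40311.

\bibitem{HBCD} C. J. Colbourn and J. H. Dinitz (eds.), \emph{Handbook of Combinatorial Designs}, 2nd ed., Chapman \& Hall/CRC, 2007.

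\bibitem{Dam} E. R. van Dam, Three-class association schemes, \emph{J. Algebraic Combin.} 10 (1999), 69--107.

\bibitem{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel, Bounds for systems of lines, and Jacobi polynomials, \emph{Philips Res. Rep.} 30 (1975), 91--105.

\bibitem{Dye} R. H. Dye, Partitions and their stabilizers for line complexes and quadrics, \emph{Ann. Mat. Pura Appl.} 114 (1977), 173--194.

\bibitem{HKO} W. H. Holzmann, H. Kharaghani and W. Orrick, On the real unbiased Hadamard matrices, \emph{Contemp. Math.} 531 (2010), 243--250.

\bibitem{Ka} W. M. Kantor, Spreads, translation planes and Kerdock sets I, II, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 151--165 and 308--318.

\bibitem{Ke} A. M. Kerdock, A class of low-rate nonlinear binary codes, \emph{Inform. Control} 20 (1972), 182--187.

\bibitem{KSS} H. Kharaghani, S. Sasani and S. Suda, Mutually unbiased Bush-type Hadamard matrices and association schemes, \emph{Electron. J. Combin.} 22 (2015), P3.10.

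\bibitem{KS1} H. Kharaghani and S. Suda, Linked systems of symmetric group divisible designs, arXiv:1609.05255.

\bibitem{KS2} H. Kharaghani and S. Suda, Linked systems of symmetric group divisible designs of type II, arXiv:1710.07888.

\bibitem{Ko} B. G. Kodalen, Linked systems of symmetric designs, arXiv:1712.02911.

\bibitem{LMO} N. LeCompte, W. J. Martin and W. Owens, On the equivalence between real mutually unbiased bases and a certain class of association schemes, \emph{European J. Combin.} 31 (2010), 1499--1512.

\bibitem{MW} D. McNulty and S. Weigert, Mutually unbiased bases in composite dimensions -- a review, arXiv:2410.23997.

\bibitem{WB} P. Wocjan and T. Beth, New construction of mutually unbiased bases in square dimensions, \emph{Quantum Inf. Comput.} 5 (2005), 93--101.

\bibitem{XL} M. Xia and G. Liu, An infinite class of supplementary difference sets and Williamson matrices, \emph{J. Combin. Theory Ser. A} 58 (1991), 310--317.

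\bibitem{XXS} T. Xia, M. Xia and J. Seberry, Regular Hadamard matrix, maximum excess and SBIBD, \emph{Australas. J. Combin.} 27 (2003), 263--275.

\end{thebibliography}

\end{document}
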